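\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[A sharp criterion for well-posedness]{A sharp criterion for the well-posedness of degenerate parabolic equations with unbounded lower-order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

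\begin{document}

\begin{abstract}
We study second-order parabolic equations in divergence form whose complex, measurable, time-dependent coefficients degenerate like an $A_2$ weight $\omega$, and whose lower-order coefficients satisfy $|a|^2+|b|^2+|c|\le W$. We prove that global well-posedness of the Cauchy problem, representation by a fundamental solution and $L^2$ off-diagonal estimates all follow from one scalar property: the heat equation with potential $\Lambda W$ has a bounded propagator on $L^2_\omega$. Here $\Lambda$ is a structural constant, and up to this constant the condition is also necessary. We reformulate the condition locally on parabolic cubes, and we verify it, for every $A_2$ weight, under a Morrey condition that is only $L^1$ in time. For coefficients in critical mixed Lebesgue spaces we determine when smallness and a reverse H\"older condition on $\omega$ are needed. We also solve the Cauchy problem for coefficients that are weak Lebesgue in both time and space.
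\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{eq:CP}
\begin{cases}
\partial_tu+\B u=\Sc&\text{in }\mathcal D'((0,\infty)\times\R^n),\\
u(0)=\psi\in L^2_\omega(\R^n),
\end{cases}
\end{equation}
for the operator
\[
\B u=-\omega^{-1}\dv_x(A\nabla_xu)-\omega^{-1}\dv_x(\omega\,au)+b\cdot\nabla_xu+cu .
\]
The weight $\omega=\omega(x)$ lies in the Muckenhoupt class $A_2(\R^n)$. The coefficients are complex measurable functions of $(t,x)$. We assume that, for some $0<\nu\le M$,
\begin{equation}\label{eq:A}
|\omega^{-1}A|\le M,\qquad \re\int_{\R^n}A(t)\nabla_xv\cdot\overline{\nabla_xv}\dd x\ge\nu\int_{\R^n}|\nabla_xv|^2\dd\omega\quad(t>0,\ v\in H^1_\omega),
\end{equation}
and we measure the lower-order terms by a measurable function $W:(0,\infty)\times\R^n\to[0,\infty)$ with
\begin{equation}\label{eq:dom}
|a|^2+|b|^2+|c|\le W .
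\end{equation}
We address three questions.
\begin{itemize}
\item For which $W$ is \eqref{eq:CP} well-posed for all coefficients satisfying \eqref{eq:A} and \eqref{eq:dom}?
\item When is a smallness assumption really needed?
\item When does the weight have to be better than $A_2$?
\end{itemize}

We first recall what is known for $\omega=1$. Real coefficients in mixed Lebesgue spaces are treated in \cite{LSU,Ar}. Auscher and Egert \cite{AE} allow complex coefficients in critical mixed Lorentz spaces, with Lebesgue integrability in time for causality and Cauchy problems. Parabolic Morrey coefficients are studied by Krylov \cite{Kr1,Kr2} and Kinzebulatov \cite{Ki}; the recent paper \cite{Kr2} estimates the evolution family of a divergence-form operator with measurable leading part. These works give sufficient conditions. Necessary and sufficient conditions are known for the existence of positive solutions of the heat equation with a potential. See \cite{BG,CM} for time-independent potentials, and Zhang \cite{Zh} for time-dependent ones.

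For $\omega\in A_2$, the closest work is that of Baadi \cite{Ba}. Let
\begin{equation}\label{eq:rq}
\frac1r+\frac n{2q}=\frac n4,\qquad r^\circ=\frac r{r-2},\qquad q^\circ=\frac q{q-2}.
\end{equation}
The main theorem of \cite{Ba} solves \eqref{eq:CP} and constructs the fundamental solution when $2\le r,q<\infty$, $\omega$ lies in the reverse H\"older class $RH_{q/2}$, and $W$ is small in $L^{r^\circ}(L^{q^\circ})$. The space $L^{q^\circ}$ may be replaced by $L^{q^\circ,\infty}$. Smallness may be replaced by a coercivity assumption, and for $r>2$ and Lebesgue coefficients it may be dropped on bounded time intervals \cite[Sections 3--5]{Ba}.

\medskip

To state our results, let $\Delta_\omega=\omega^{-1}\dv_x(\omega\nabla_x)$ and $\dd\mu=\dd t\dd\omega$. For a potential $V\ge0$, the minimal non-negative solutions of $\partial_tv-\Delta_\omega v=Vv$ are given by the Duhamel series
\[
U_V(t,s)=e^{(t-s)\Delta_\omega}+\sum_{m\ge0}\ \int\limits_{s<t_0<\dots<t_m<t}e^{(t-t_m)\Delta_\omega}V(t_m)\cdots e^{(t_1-t_0)\Delta_\omega}V(t_0)e^{(t_0-s)\Delta_\omega}\dd t_0\cdots\dd t_m .
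\]
We set
\[
\U(V)=\sup_{0\le s<t}\|U_V(t,s)\|_{L^2_\omega\to L^2_\omega}\in[1,\infty].
\]
We look for solutions in the class
\[
\Sigma_W=\big\{u\in L^1_{\rm loc}((0,\infty);L^2_\omega):\ \nabla_xu\in L^2(\mu),\ W^{1/2}u\in L^2(\mu)\big\}.
\]
A \emph{source} is an expression $\Sc=-\omega^{-1}\dv_x(\omega F)+W^{1/2}g+f$ with $F,g\in L^2(\mu)$ and $f\in L^1(L^2_\omega)$. We write $\|\Sc\|$ for the sum of these three norms.

\begin{thm}\label{thm:main}
Let $\omega\in A_2(\R^n)$. There is $C_*=C_*(n,[\omega]_{A_2})$ with the following property. Set $\Lambda=C_*(1+M)^3\nu^{-2}$ and assume that
\[
N:=\U(\Lambda W)<\infty .
\]
Then, for all coefficients satisfying \eqref{eq:A} and \eqref{eq:dom}, the following hold with $C=C(\nu,n,[\omega]_{A_2})$.
\begin{enumerate}
\item For every $\psi\in L^2_\omega$ and every source $\Sc$, problem \eqref{eq:CP} has a unique solution $u\in\Sigma_W$. It belongs to $C_0([0,\infty);L^2_\omega)$, it satisfies the energy equality, and
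\[
\sup_{t\ge0}\|u(t)\|_{2,\omega}+\|\nabla_xu\|_{L^2(\mu)}+\|W^{1/2}u\|_{L^2(\mu)}\le CN\big(\|\psi\|_{2,\omega}+\|\Sc\|\big).
\]
\item There is a unique fundamental solution $(\Gamma(t,s))_{0\le s\le t}$. It satisfies $\|\Gamma(t,s)\|\le CN$ and the Chapman--Kolmogorov identities, and, weakly in $L^2_\omega$,
\[
u(t)=\Gamma(t,0)\psi+\int_0^t\Gamma(t,\tau)\Sc(\tau)\dd\tau .
\]
\item There is $C'=C'(M,\nu,N,n,[\omega]_{A_2})$ such that, for $s<t$ and measurable $E_1,E_2\subset\R^n$,
\[
\|\one_{E_2}\Gamma(t,s)\one_{E_1}\|\le C'\exp\Big(-\frac{\operatorname{dist}(E_1,E_2)^2}{C'(t-s)}\Big).
\]
\end{enumerate}
Conversely, suppose only that the fundamental solutions of $\partial_t-\Delta_\omega-V$ are bounded on $L^2_\omega$, uniformly in $s,t$ and in the bounded potentials $0\le V\le W$. Then $\U(W)<\infty$.
\end{thm}

The hypothesis involves neither $A$, nor gradients, nor source terms. Since complex equations obey no maximum principle, the theorem does not come from a pointwise comparison of solutions. In terms of
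\[
\varrho(W)=\inf\{\lambda>0:\ \U(W/\lambda)<\infty\},
\]
it says that uniform estimates hold for \emph{some} positive multiple of $W$ exactly when $\varrho(W)<\infty$, and for \emph{every} multiple exactly when $\varrho(W)=0$.

Our second result describes $\varrho(W)$. A \emph{parabolic cube} is a set $R=I\times Q$, where $Q\subset\R^n$ is a cube and $I\subset\R$ is an interval of length $\ell(Q)^2$. Let $G=(\partial_t-\Delta_\omega)^{-1}$ be the forward heat potential, and let $v_R$ be the minimal solution of $v=1+G(V\one_Rv)$. We set
\[
\Z(V)=\sup_R\frac1{\omega(Q)}\int_RVv_R\dd\mu,\qquad
[V]_p=\sup_R\int_I\Big(\frac1{\omega(Q)}\int_QV(t,x)^p\dd\omega\Big)^{1/p}\dd t .
\]

\begin{thm}\label{thm:size}
Let $\omega\in A_2(\R^n)$.
\begin{enumerate}
\item The number $\varrho(W)$ is comparable to $\inf\{\lambda>0:\Z(W/\lambda)<\infty\}$. It is also comparable to the spectral radius of $W^{1/2}GW^{1/2}$ on $L^2(\mu)$, taken to be $\infty$ if this operator is unbounded. The constants depend only on $n$ and $[\omega]_{A_2}$.
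\item Let $p>1$. There is $\delta=\delta(p,n,[\omega]_{A_2})>0$ such that, if $(0,\infty)$ is split into intervals $J_1,\dots,J_L$ with $[V\one_{J_i}]_p\le\delta$ for all $i$, then $\U(V)\le C2^L$. In the other direction, $[V]_1\le C\,\U(V)$.
\end{enumerate}
\end{thm}

No reverse H\"older condition appears here. By H\"older's inequality in time, $[V]_p$ is at most the usual parabolic Morrey norm $\sup_R\ell(Q)^2(\mu(R)^{-1}\int_RV^p\dd\mu)^{1/p}$. For the unweighted norms used in \cite{AE,Ba} we obtain the following.

\begin{cor}\label{cor:Lor}
Let $r\in[2,\infty]$ and $q\in[2,\infty)$ satisfy \eqref{eq:rq}, and set $w(t)=\|W(t)\|_{L^{q^\circ,\infty}(\R^n)}$. In (1) and (2) assume that $\omega\in A_2\cap RH_{q/2}$, and let constants depend also on $q$ and $[\omega]_{RH_{q/2}}$.
\begin{enumerate}
\item If $r>2$ and $w\in L^{r^\circ}(0,\infty)$, then Theorem \ref{thm:main} applies without any smallness, with
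\[
N\le\exp\big(C+C\|\Lambda w\|_{L^{r^\circ}}^{r^\circ}\big).
\]
It also applies without smallness if $2<r<\infty$ and $w\in L^{r^\circ,\sigma}$ for some $\sigma<\infty$.
\item If $r<\infty$ and $\Lambda\|w\|_{L^{r^\circ,\infty}}$ is small enough, then Theorem \ref{thm:main} applies with $N\le C$.
\item For every $\omega\in A_2$, the smallness in (2) cannot be removed. If $\omega\in A_2\setminus RH_{q/2}$, there is $W\in L^{r^\circ}(L^{q^\circ})$ with $\varrho(W)=\infty$.
\end{enumerate}
\end{cor}

This contains the main theorem of \cite{Ba}, with its source terms and with a larger uniqueness class; see Remark \ref{rem:Ba}. Item (1) removes the smallness on the whole half-line and includes $r=\infty$. Item (2) solves the Cauchy problem for weak Lebesgue integrability in time, which is not covered by \cite{AE,Ba}. The endpoint $q=\infty$ is settled in Remark \ref{rem:end}.

The criterion has two limitations. First, we do not find the best $\Lambda$. Some factor is unavoidable, since $A=\nu I$ and the inverse square potential force $\Lambda\ge1/\nu$. Second, necessity refers to the whole class \eqref{eq:dom}. An individual operator can be better behaved, through signs, or through a smooth leading part as in \cite{Ki}.

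The proof has two parts. In Section \ref{sec:chains} we pass from $\U(V)<\infty$ to a bound on the resolvent of a positive space-time operator. For symmetric kernels, implications of this kind follow from Schur's test, and much finer results are known \cite{MV,FNV}. The heat potential is not symmetric, and we use instead a Carleson estimate for the terms of the Duhamel series. In Section \ref{sec:Cauchy} we use small powers of positive supersolutions as weights in the energy estimate. Energy estimates with weights go back at least to \cite{Ar,Da}, and we remove the weights by the duality and iteration device of Rubio de Francia \cite{RdF}. Section \ref{sec:Morrey} treats Morrey and Lorentz coefficients.

\subsubsection*{\textbf{Notation}}
We write $\|\cdot\|_{2,\omega}$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2_\omega=L^2(\R^n,\dd\omega)$. For functions of $(t,x)$, $\|\cdot\|$ is the norm of $L^2(\mu)$. We write $\nabla=\nabla_x$ and $\omega_t(x)=\omega(B(x,\sqrt t))$. Potentials are Borel and are extended by $0$ for $t\le0$. Unless stated otherwise, $C$ depends only on $n$ and $[\omega]_{A_2}$.

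\section{Basic assumptions and preliminaries}

\subsection{The weight and the degenerate heat kernel}
We fix $\omega\in A_2(\R^n)$. The measure $\dd\omega=\omega\dd x$ is doubling and has infinite mass. The space $\mathcal D(\R^n)$ is dense in $H^1_\omega=\{v\in L^2_\omega:\nabla v\in L^2_\omega\}$. The form $\int\nabla u\cdot\overline{\nabla v}\dd\omega$ on $H^1_\omega$ defines the non-negative, injective, self-adjoint operator $-\Delta_\omega$; see \cite[Section 2]{Ba}. The semigroup $e^{t\Delta_\omega}$ is Markovian. Its kernel $k_t(x,y)$ with respect to $\dd\omega$ is symmetric and satisfies
\begin{equation}\label{eq:G}
\frac1{C_0\,\omega_t(x)}e^{-C_0|x-y|^2/t}\le k_t(x,y)\le\frac{C_0}{\omega_t(x)}e^{-|x-y|^2/(C_0t)},
\end{equation}
with $C_0=C_0(n,[\omega]_{A_2})$; see \cite{CR,AN,Ba2}.

For $\kappa\in(0,1]$ and $V\ge0$ we set
\[
G_\kappa f(t)=\int_0^te^{\kappa(t-s)\Delta_\omega}f(s)\dd s,\qquad K_{\kappa,V}=V^{1/2}G_\kappa V^{1/2},\qquad
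\N_\kappa(V)=\Big\|\sum_{m\ge0}K_{\kappa,V}^m\Big\|_{L^2(\mu)\to L^2(\mu)} .
\]
All kernels are non-negative. Hence $\N_\kappa(V)\in[1,\infty]$ is increasing in $V$ and continuous along increasing sequences, and the same is true of $\U(V)$. Reversing time on a bounded interval turns $K_{\kappa,V}$ into its adjoint, so it preserves $\N_\kappa$.

\subsection{Dyadic systems}
For $(\epsilon_0,\epsilon)\in\{0,\frac13\}^{1+n}$, the parabolic cubes
\[
4^{-j}\big([0,1)+i_0+\epsilon_0\big)\times2^{-j}\big([0,1)^n+i+(-1)^j\epsilon\big),\qquad (i_0,i)\in\mathbb Z^{1+n},
\]
form generation $j\in\mathbb Z$ of a nested dyadic system. We use the one-third trick. A set of time extent less than $4^{-j}/3$ and spatial diameter less than $2^{-j}/3$ lies in a cube of generation $j$ of one of these $2^{n+1}$ systems. The same holds for the spatial systems alone.

\subsection{Weak solutions}
As in \cite{Ba}, distributions are tested against $\dd\omega$. At each time we set
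\begin{align*}
\langle\B u,\varphi\rangle&=\int(\omega^{-1}A\nabla u+au)\cdot\overline{\nabla\varphi}+(b\cdot\nabla u+cu)\overline\varphi\dd\omega,\\
\langle\Sc,\varphi\rangle&=\langle F,\nabla\varphi\rangle+\langle g,W^{1/2}\varphi\rangle+\langle f,\varphi\rangle .
\end{align*}
Under our hypotheses $W$ will be locally $\mu$-integrable. Problem \eqref{eq:CP} then means that
\begin{equation}\label{eq:weak}
\langle u(t),\varphi\rangle=\langle\psi,\varphi\rangle+\int_0^t\langle\Sc-\B u,\varphi\rangle\dd\tau\qquad\text{for all }\varphi\in\mathcal D(\R^n)\text{ and a.e. }t>0 .
\end{equation}
If $u\in\Sigma_W$, then $\B u$ is itself a source, with $F=\omega^{-1}A\nabla u+au$ and $g=W^{-1/2}(b\cdot\nabla u+cu)$. The adjoint $\B^*$ has coefficients $(A^*,\overline b,\overline a,\overline c)$, which also satisfy \eqref{eq:A} and \eqref{eq:dom}. We write
\[
\tn u=\sup_t\|u(t)\|_{2,\omega}+\|\nabla u\|+\|W^{1/2}u\|,\qquad\Omega_k=\{0<t<k,\ |x|<k,\ W\le k\}.
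\]
A source is \emph{regular} if $F$ and $f$ vanish for large $t$, $f\in L^2(\mu)$, and $g$ is supported in some $\Omega_k$. Regular sources are dense.

We use the theorem of Lions \cite{Li} in the following form. If $a,b,c$ are bounded and $\Sc$ is regular, then for each $T<\infty$ problem \eqref{eq:CP} has a unique solution in
\[
X_T=L^2(0,T;H^1_\omega)\cap H^1(0,T;(H^1_\omega)^\star)\subset C([0,T];L^2_\omega).
\]
Integration by parts in time is valid in $X_T$. Finite sums of products $\eta(t)\varphi(x)$, with $\eta$ smooth and $\varphi\in\mathcal D(\R^n)$, are dense in $X_T$.

\section{From the heat equation to a resolvent bound}\label{sec:chains}

The goal of this section is the following result.

\begin{thm}\label{thm:chains}
There are $\kappa\in(0,1]$ and $C_2$, depending only on $n$ and $[\omega]_{A_2}$, such that for all $V\ge0$,
\[
[V]_1\le\Z(V)\le C\,\U(V)\qquad\text{and}\qquad\N_\kappa\big(V/(2C_2)\big)\le2\big(1+\Z(V)\big).
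\]
\end{thm}

\subsection{Chains}
A \emph{chain with $m\ge0$ steps} is a sequence $\zeta=(z_0,\dots,z_m)$ of points $z_i=(t_i,x_i)$ with $t_0<\dots<t_m$. On the set of all chains we consider the measure
\[
\dd\bZ(\zeta)=\prod_{i=1}^mk_{t_i-t_{i-1}}(x_i,x_{i-1})\prod_{i=0}^mV(z_i)\dd\mu(z_i).
\]
Let $Z(S)$ be the measure of the set of chains contained in $S\subset\R^{1+n}$. Then $Z(S)\ge\int_SV\dd\mu$, and $Z$ is \emph{superadditive}: $\sum Z(S_i)\le Z(S)$ for disjoint $S_i\subset S$. Expanding $v_R$ gives
\[
\Z(V)=\sup_RZ(R)/\omega(Q).
\]
In particular $[V]_1\le\Z(V)$.

Given $R=I\times Q$, let $s=\inf I-|I|$ and $t=\sup I+|I|$. By \eqref{eq:G}, $e^{\tau\Delta_\omega}\one_Q\ge1/C$ on $Q$ for $|I|\le\tau\le2|I|$. Keeping only the chains in $R$ in the Duhamel series, we obtain
\[
Z(R)\le C\langle U_V(t,s)\one_Q,\one_Q\rangle\le C\,\U(V)\,\omega(Q).
\]
Negative values of $s$ cause no difficulty, since $V$ vanishes for negative times. This proves the first assertion of Theorem \ref{thm:chains}. From now on we assume that $\Z(V)<\infty$.

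\begin{lem}\label{lem:Holder}
For every Borel set $S$, every $f\ge0$ and every $i\ge0$,
\[
\int_{\zeta\subset S,\ i\text{ steps}}f(z_0)\dd\bZ\le3^i\Big(\int_Sf^{3/2}V\dd\mu\Big)^{2/3}Z(S)^{1/3}.
\]
The same holds with $f(z_i)$ in place of $f(z_0)$.
\end{lem}

\begin{proof}
The left-hand side is $\int_Sf\phi_iV\dd\mu$, where $\phi_i(z_0)$ is the integral over $z_1,\dots,z_i\in S$. Let $(X_s)$ be the diffusion with transition density $k_s$. Kac's moment formula \cite{FP} states that
\[
i!\,\phi_i(t,x)=\mathbb E_x\Big[\Big(\int_0^\infty(V\one_S)(t+s,X_s)\dd s\Big)^i\Big].
\]
By Jensen's inequality, $\phi_i^3\le(3i)!\,(i!)^{-3}\phi_{3i}\le27^i\phi_{3i}$. Since $\int_S\phi_{3i}V\dd\mu\le Z(S)$, H\"older's inequality gives the claim. For the last point of the chain, reverse time and use the symmetry of $k_t$.
\end{proof}

The next lemma is the dyadic Carleson embedding theorem, with $Z$ in the role of the measure. Here and below, terms with a vanishing denominator are omitted.

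\begin{lem}\label{lem:Carleson}
Let $\alpha_P\ge0$ be indexed by a dyadic system, and assume that $\sum_{P\subset R}\alpha_P\le A_0Z(R)$ for every dyadic cube $R$. Then, for $f\ge0$ and with an absolute constant $C$,
\[
\sum_P\alpha_P\Big(\frac1{Z(P)}\int_PfV\dd\mu\Big)^{4/3}\le CA_0\int f^{4/3}V\dd\mu .
\]
\end{lem}

\begin{proof}
We may assume that finitely many $\alpha_P$ are non-zero. The map $f\mapsto(Z(P)^{-1}\int_PfV\dd\mu)_P$ is a contraction from $L^\infty$ to $\ell^\infty$. Among the cubes with $\alpha_P\ne0$, let $R_i$ be the maximal ones for which this average exceeds $\lambda$. The total $\alpha$-mass of the cubes where it exceeds $\lambda$ is at most $A_0\sum Z(R_i)\le A_0\lambda^{-1}\int fV\dd\mu$. Marcinkiewicz interpolation completes the proof.
\end{proof}

\subsection{The main estimate}
For a chain with $m\ge1$ steps, let
\[
e(\zeta)=\sum_{i=1}^m\frac{|x_i-x_{i-1}|^2}{t_i-t_{i-1}} .
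\]

\begin{prop}\label{prop:chains}
There is $C_1=C_1(n,[\omega]_{A_2})$ such that, for all integers $m,h\ge1$ and all $f,g\ge0$,
\[
\int_{m\text{ steps},\ e(\zeta)<h}f(z_0)g(z_m)\dd\bZ\le\big(1+\Z(V)\big)e^{C_1(m+h)}\|f\|_{L^2(V\mu)}\|g\|_{L^2(V\mu)} .
\]
\end{prop}

\begin{proof}
Let $L$ be the least integer with $4^L\ge108hm$. A factor $C^L$ is polynomial in $hm$, so it is harmless.

Let $P=I_P\times Q_P$ be a dyadic cube with centre $(t_P,x_P)$, and let $\widehat P$ be its $L$-th ancestor. Consider the cubes $P'\subset\widehat P$ of the same generation as $P$ such that
\[
|x_{P'}-x_P|^2\le(\sqrt n+4)^2\,h\,|t_{P'}-t_P| .
\]
Let $S_P^-$ be the union of those with $t_{P'}<t_P$, and $S_P^+$ the union of those with $t_{P'}>t_P$. We set
\[
\beta_P=\frac{Z(S_P^-)Z(S_P^+)}{\omega(Q_P)} .
\]

\emph{Step 1: cutting a chain at its longest gap.} Let $\zeta$ have $m$ steps and $e(\zeta)<h$. By the Cauchy--Schwarz inequality, any two of its points satisfy $|x_l-x_{l'}|^2\le h|t_l-t_{l'}|$. Let $\tau=t_{i+1}-t_i$ be its longest time step, and choose $\ell=2^{-j}$ with $3\ell^2\le\tau<12\ell^2$. The chain has duration less than $12m\ell^2$ and spatial diameter less than $\sqrt{12hm}\,\ell$. It therefore lies in a cube of generation $j-L$ of one of the dyadic systems.

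In that system, choose $P$ of generation $j$ with $I_P\subset(t_i,t_{i+1})$ and $x_i\in Q_P$. Then $\zeta\subset\widehat P$. If $z_l$ lies in the cube $P'$ of generation $j$, then $|t_{P'}-t_P|\ge\ell^2$ and $|t_l-t_i|\le14|t_{P'}-t_P|$. Moreover,
\[
|x_{P'}-x_P|\le\sqrt n\,\ell+\sqrt{h|t_l-t_i|}.
\]
It follows that $(z_0,\dots,z_i)\subset S_P^-$ and $(z_{i+1},\dots,z_m)\subset S_P^+$. By \eqref{eq:G}, the kernel of the step between these two pieces is at most $C/\omega(Q_P)$.

We sum over the systems, over $P$ and over $i$, and apply Lemma \ref{lem:Holder} to each piece. The integral in the statement is then at most
\[
Cm3^m\sum_{\text{systems}}\sum_P\beta_P\,f_P^{2/3}g_P^{2/3},\qquad
f_P=\frac1{Z(S_P^-)}\int_{S_P^-}f^{3/2}V\dd\mu,\quad g_P=\frac1{Z(S_P^+)}\int_{S_P^+}g^{3/2}V\dd\mu .
\]
By the Cauchy--Schwarz inequality and the symmetry between $S_P^-$ and $S_P^+$, it suffices to prove, in a fixed system, that
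\begin{equation}\label{eq:goal}
\sum_P\beta_Pf_P^{4/3}\le\big(1+\Z(V)\big)C^Le^{Ch}\int f^2V\dd\mu .
\end{equation}

\emph{Step 2: gluing chains.} We claim that for every dyadic cube $R$,
\begin{equation}\label{eq:pack}
\sum_{P:\ \widehat P\subset R}\beta_P\le C^Le^{Ch}Z(R).
\end{equation}
Let $P$ have side $\ell$. If $(t,x)\in S_P^-$ and $(t',x')\in S_P^+$, then $\ell^2\le t'-t\le4^L\ell^2$ and $|x'-x|^2\le Ch(t'-t)$. By \eqref{eq:G} and doubling,
\[
\frac1{\omega(Q_P)}\le C^Le^{Ch}\,k_{t'-t}(x',x).
\]
Let $\mathscr C_P$ be the set of chains that consist of a chain in $S_P^-$ followed by a chain in $S_P^+$, with any numbers of steps. The two pieces are determined by the chain and by $P$. Hence $\beta_P\le C^Le^{Ch}\,\bZ(\mathscr C_P)$.

A chain in $\mathscr C_P$ lies in $\widehat P$ and has duration between $\ell^2$ and $4^L\ell^2$. A given chain therefore belongs to $\mathscr C_P$ for at most $L+1$ generations of cubes $P$, and for at most $2^{(n+2)L}$ cubes in each generation. This proves \eqref{eq:pack}.

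\emph{Step 3: proof of \eqref{eq:goal}.} Let $P'$ run through the cubes that make up $S_P^-$. We have $\sum Z(P')\le Z(S_P^-)$, so Jensen's inequality gives
\[
f_P^{4/3}\le\sum_{P'}\frac{Z(P')}{Z(S_P^-)}\Big(\frac1{Z(P')}\int_{P'}f^{3/2}V\dd\mu\Big)^{4/3}.
\]
We apply Lemma \ref{lem:Carleson} to $f^{3/2}$, with
\[
\alpha_{P'}=Z(P')\sum_P\frac{Z(S_P^+)}{\omega(Q_P)},
\]
where the sum is over the cubes $P$ of the same generation as $P'$ such that $P'\subset S_P^-$. For these cubes, $\widehat P=\widehat{P'}$.

Fix a dyadic cube $R$. By superadditivity and \eqref{eq:pack}, the sum of $\alpha_{P'}$ over the cubes with $\widehat{P'}\subset R$ is at most $C^Le^{Ch}Z(R)$. The other cubes $P'\subset R$ belong to $L$ generations. For them we use $Z(S_P^+)\le Z(\widehat P)\le\Z(V)\,\omega(Q_{\widehat P})$ and doubling, which give $\alpha_{P'}\le C^L\Z(V)Z(P')$. By superadditivity, they contribute at most $LC^L\Z(V)Z(R)$. Lemma \ref{lem:Carleson} now yields \eqref{eq:goal}.
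\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:chains}]
By \eqref{eq:G} and doubling, we can fix $\kappa$ so small that
\[
k_{\kappa t}(x,y)\le Ce^{-(C_1+1)|x-y|^2/t}\,k_t(x,y).
\]
Let $m\ge1$ and $f,g\ge0$. Sorting the chains according to $h-1\le e(\zeta)<h$ and using Proposition \ref{prop:chains}, we find
\begin{align*}
\int K_{\kappa,V}^m(V^{1/2}f)\,V^{1/2}g\dd\mu&\le C^m\int_{m\text{ steps}}e^{-(C_1+1)e(\zeta)}f(z_0)g(z_m)\dd\bZ\\
&\le\big(1+\Z(V)\big)C^m\sum_{h\ge1}e^{-(C_1+1)(h-1)+C_1(m+h)}\,\|V^{1/2}f\|\,\|V^{1/2}g\| .
\end{align*}
Thus $\|K_{\kappa,V}^m\|\le(1+\Z(V))C_2^m$. It remains to sum the geometric series.
\end{proof}

\section{The Cauchy problem and the fundamental solution}\label{sec:Cauchy}

Throughout this section, $\kappa\in(0,1]$ is arbitrary, and we assume that
\begin{equation}\label{eq:S}
N_0:=\N_\kappa(\Lambda_\kappa W)<\infty,\qquad\text{where }\Lambda_\kappa=\frac{18(1+M)^3}{\kappa\nu^2}.
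\end{equation}
We shall prove assertions (1)--(3) of Theorem \ref{thm:main} with $C(\nu)N_0$ in place of $CN$. Everything applies equally on any time interval $(s,T)\subset(0,\infty)$, and to the backward equation on a bounded interval, because restriction and time reversal do not increase $N_0$.

\subsection{A priori estimates}

\begin{prop}\label{prop:key}
Let $V=W\one_{\Omega_k}$ and $T\ge k$, and assume that $|a|^2+|b|^2+|c|\le V$. If $u\in X_T$ solves $\partial_tu+\B u=V^{1/2}g$ with $u(0)=0$, then $\|V^{1/2}u\|\le N_0\|g\|$. The same holds for $-\partial_t+\B^*$ with zero data at time $T$.
\end{prop}

\begin{proof}
We write the right-hand side as $Vf$ and set $\mathcal Tf=u$. We must bound $\mathcal T$ on $L^2(V\mu)$. Note that $V\mu$ is a finite measure. Let
\[
\theta=\frac{\kappa\nu}{4(1+M)^2},\qquad\text{so that}\qquad\frac\theta\kappa\le\frac1{16},\quad M\theta\le\frac\kappa4,\quad\frac{\theta\Lambda_\kappa}4=\frac{9(1+M)}{8\nu}\ge1+\frac1\nu+\frac18 .
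\]

\emph{Step 1: the weight.} Fix a bounded function $\phi\ge0$ and $\epsilon>0$. Define
\[
\widetilde H=\sum_{m\ge0}(\Lambda_\kappa G_\kappa^*V)^m(\phi+\epsilon),\qquad\Phi=\Lambda_\kappa V\widetilde H,\qquad H=\epsilon+G_\kappa^*\Phi .
\]
The series converges uniformly, since $V$ is bounded and vanishes for $t>T$. We have
\begin{equation}\label{eq:H}
\widetilde H=H+\phi,\qquad\|\widetilde H\|_{L^2(V\mu)}\le N_0\|\phi+\epsilon\|_{L^2(V\mu)} .
\end{equation}
The function $H$ is bounded above and below. Since $\Phi\in L^2(\mu)$, the spectral theorem shows that $\partial_tH$, $\nabla H$ and $\Delta_\omega(H-\epsilon)$ are in $L^2(\mu)$, and that $-\partial_tH=\Phi+\kappa\Delta_\omega(H-\epsilon)$.

Let $\Theta=H^\theta$ and $\Xi=\nabla H/H$. Suppose first that $u$ is a finite sum of smooth products. Testing the equation for $H$ with $\theta H^{\theta-1}|u|^2$, we obtain
\begin{multline}\label{eq:id}
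2\re\int_0^T\langle\partial_tu,\Theta u\rangle\dd t=\Big[\int\Theta|u|^2\dd\omega\Big]_0^T\\
+\theta\iint\Theta\Big(\frac\Phi H|u|^2+\kappa(1-\theta)|u\Xi|^2-2\kappa\re(\overline u\,\Xi\cdot\nabla u)\Big)\dd\mu .
\end{multline}
Since $\nabla(\Theta u)=\Theta(\nabla u+\theta u\Xi)$, this implies $\|u\Xi\|^2\le C_H\|u\|_{X_T}(\|u\|_{X_T}+\|u\Xi\|)$, with a constant that depends on $H$. Hence $\|u\Xi\|\le C_H'\|u\|_{X_T}$. By density, for every $u\in X_T$, the functions $\Theta u$ and $\Theta^{1/2}u$ lie in $L^2(0,T;H^1_\omega)$, and \eqref{eq:id} holds.

\emph{Step 2: the weighted estimate.} Let $u=\mathcal Tf$ and $v=\Theta^{1/2}u$. Then
\[
\Theta^{1/2}\nabla u=\nabla v-\tfrac\theta2v\Xi,\qquad\Theta^{-1/2}\nabla(\Theta u)=\nabla v+\tfrac\theta2v\Xi .
\]
Set $\mathsf x=\|\nabla v\|$, $\mathsf y=\|v\Xi\|$, $\mathsf z=\|V^{1/2}v\|$ and $\mathsf w=\|(\Phi/H)^{1/2}v\|$. By \eqref{eq:H}, $\mathsf w^2\ge\Lambda_\kappa\mathsf z^2$. From \eqref{eq:id} and $u(0)=0$ we get
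\[
\re\int_0^T\langle\partial_tu,\Theta u\rangle\dd t\ge\frac\theta2\mathsf w^2+\frac{\kappa\theta}2\mathsf y^2-\kappa\theta\,\mathsf{xy}.
\]
We apply \eqref{eq:A} to $v$ and use $|a|+|b|\le\sqrt{2V}$ to get
\[
\re\int_0^T\langle\B u,\Theta u\rangle\dd t\ge\nu\mathsf x^2-M\theta\,\mathsf{xy}-\frac{M\theta^2}4\mathsf y^2-\sqrt2\,\mathsf z\Big(\mathsf x+\frac\theta2\mathsf y\Big)-\mathsf z^2 .
\]
By the choice of $\theta$,
\begin{align*}
(1+M)\theta\,\mathsf{xy}&\le\frac\nu2\mathsf x^2+\frac{\kappa\theta}8\mathsf y^2,&\frac{M\theta^2}4\mathsf y^2&\le\frac{\kappa\theta}{16}\mathsf y^2,\\
\sqrt2\,\mathsf{zx}&\le\frac\nu2\mathsf x^2+\frac1\nu\mathsf z^2,&\frac\theta{\sqrt2}\mathsf{zy}&\le\frac{\kappa\theta}4\mathsf y^2+\frac18\mathsf z^2 .
\end{align*}
Testing the equation with $\Theta u$ therefore gives
\[
\iint|f||u|H^\theta V\dd\mu\ge\frac\theta2\mathsf w^2-\Big(1+\frac1\nu+\frac18\Big)\mathsf z^2\ge\frac\theta4\mathsf w^2\ge\iint|u|^2H^{\theta-1}\widetilde H\,V\dd\mu .
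\]
Since $H\le\widetilde H$ and $\theta<1$, we may replace the weights on both ends by $\widetilde H^\theta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:wt}
\iint|u|^2\widetilde H^\theta V\dd\mu\le\iint|f|^2\widetilde H^\theta V\dd\mu .
\end{equation}

\emph{Step 3: removing the weight.} Define $p>2$ by $\frac2p+\frac\theta2=1$. By \eqref{eq:H}, \eqref{eq:wt} and H\"older's inequality,
\[
\iint|u|^2\phi^\theta V\dd\mu\le N_0^\theta\,\|f\|_{L^p(V\mu)}^2\,\|\phi+\epsilon\|_{L^2(V\mu)}^\theta .
\]
We let $\epsilon\to0$ and take the supremum over $\|\phi\|_{L^2(V\mu)}\le1$. This shows that $\mathcal T$ has norm at most $N_0^{\theta/2}\le N_0$ on $L^p(V\mu)$. The adjoint of $\mathcal T$ is the solution operator of the backward problem, and it obeys the same bound by time reversal. Thus $\mathcal T$ has norm at most $N_0$ on $L^{p'}(V\mu)$ too. The Riesz--Thorin theorem gives the bound on $L^2(V\mu)$.
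\end{proof}

\begin{prop}\label{prop:apriori}
Assume that $a,b,c$ satisfy \eqref{eq:dom} and are supported in some $\Omega_k$, and that $\Sc$ is regular. Then the Lions solution of \eqref{eq:CP} satisfies
\[
\tn u\le C(\nu)N_0\big(\|\psi\|_{2,\omega}+\|\Sc\|\big).
\]
\end{prop}

\begin{proof}
Enlarge $k$ so that $g$ is supported in $\Omega_k$. Let $V=W\one_{\Omega_k}$ and $T\ge k$. On $(0,T)$, the energy equality and Young's inequality give
\begin{equation}\label{eq:en}
\sup_t\|u(t)\|_{2,\omega}+\|\nabla u\|\le C(\nu)\big(\|\psi\|_{2,\omega}+\|\Sc\|+\|V^{1/2}u\|\big).
\end{equation}
For $\gamma\in L^2(\mu)$, let $v\in X_T$ solve $-\partial_tv+\B^*v=V^{1/2}\gamma$ with $v(T)=0$. Proposition \ref{prop:key} and the backward form of \eqref{eq:en} yield
\[
\sup_t\|v(t)\|_{2,\omega}+\|\nabla v\|+\|V^{1/2}v\|\le C(\nu)N_0\|\gamma\| .
\]
Integration by parts gives
\[
\iint V^{1/2}u\,\overline\gamma\dd\mu=\langle\psi,v(0)\rangle+\int_0^T\langle\Sc,v\rangle\dd t .
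\]
Hence $\|V^{1/2}u\|\le C(\nu)N_0(\|\psi\|_{2,\omega}+\|\Sc\|)$. We insert this in \eqref{eq:en} and let $k,T\to\infty$.
\end{proof}

The proposition applies to $\B=-\nu\Delta_\omega$. A function $\eta(t)\varphi(x)$ with $\eta\in\mathcal D(\R)$ and $\varphi\in\mathcal D(\R^n)$ solves this equation with a regular source. Therefore $W^{1/2}\eta\varphi\in L^2(\mu)$, and $W$ is locally $\mu$-integrable.

\subsection{Integral identities}
As in \cite{AE,AB}, we obtain continuity in time by comparison with the heat equation.

\begin{lem}\label{lem:Lions}
Let $J=(s,T)\subset(0,\infty)$ and $u\in L^1_{\rm loc}(J;L^2_\omega)$, with $\nabla u\in L^2(J;L^2_\omega)$. Assume that there are $\psi\in L^2_\omega$ and a source $\Sc$ such that
\[
\langle u(t),\varphi\rangle=\langle\psi,\varphi\rangle+\int_s^t\langle\Sc,\varphi\rangle\dd\tau\qquad\text{for all }\varphi\in\mathcal D(\R^n)\text{ and a.e. }t\in J.
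\]
Then $W^{1/2}u\in L^2(J;L^2_\omega)$ and $u\in C(\overline J;L^2_\omega)$, with $u(s)=\psi$, and $u(t)\to0$ as $t\to\infty$ if $T=\infty$. Moreover $\|u\|^2_{2,\omega}$ is absolutely continuous, with derivative $2\re\langle\Sc,u\rangle$.
\end{lem}

\begin{proof}
The function $u$ solves $\partial_tu-\nu\Delta_\omega u=\Sc'$, where $\Sc'$ is obtained from $\Sc$ by replacing $F$ with $F+\nu\nabla u$. Extend $\Sc'$ by zero outside $J$ and approximate it by regular sources. Let $u_i$ be the corresponding Lions solutions with initial value $\psi$. They satisfy the energy equality, and they tend to $0$ at infinity because $\Delta_\omega$ is injective. By Proposition \ref{prop:apriori}, they converge for $\tn\cdot$ to a solution $\widetilde u$ with source $\Sc'$. It suffices to show that $y=u-\widetilde u$ vanishes on $J$, since the energy equalities of the $u_i$ then pass to the limit.

For a.e. $t$ we have $\langle y(t),\varphi\rangle=-\nu\int_s^t\langle\nabla y,\nabla\varphi\rangle\dd\tau$. By density this holds for all $\varphi\in H^1_\omega$. Let $\Pi$ be the spectral projection of $-\Delta_\omega$ on a bounded interval. Then $\Pi y$ is bounded near $s$, and $\Pi y(t)=\nu\int_s^t\Delta_\omega\Pi y\dd\tau$. Gr\"onwall's lemma gives $\Pi y=0$, and so $y=0$.
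\end{proof}

\subsection{Existence, uniqueness and representation}
Choose regular sources $\Sc_k\to\Sc$. Let $u_k$ be the Lions solution with source $\Sc_k$ and lower-order coefficients $(a,b,c)\one_{\Omega_k}$. By Proposition \ref{prop:apriori}, a subsequence converges weakly-$*$ in $L^\infty(L^2_\omega)$ to some $u$, with $\nabla u_k\rightharpoonup\nabla u$ and $W^{1/2}u_k\rightharpoonup W^{1/2}u$ in $L^2(\mu)$. The limit satisfies the same estimate.

In \eqref{eq:weak}, each lower-order term pairs $\nabla u_k$ or $W^{1/2}u_k$ with one of the functions
\[
\one_{\Omega_k}W^{-1/2}\,\overline a\cdot\nabla\varphi,\qquad\one_{\Omega_k}\overline b\,\varphi,\qquad\one_{\Omega_k}W^{-1/2}\,\overline c\,\varphi .
\]
These converge strongly in $L^2(\mu)$ on bounded time intervals, because $W$ is locally integrable. Hence $u\in\Sigma_W$ solves \eqref{eq:CP}.

Now let $u\in\Sigma_W$ be any solution. Since $\Sc-\B u$ is a source, Lemma \ref{lem:Lions} shows that $u\in C_0([0,\infty);L^2_\omega)$ and gives the energy equality
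\[
\|u(t)\|_{2,\omega}^2-\|u(s)\|_{2,\omega}^2=2\re\int_s^t\langle\Sc-\B u,u\rangle\dd\tau .
\]
Fix $t>0$ and $\widetilde\psi\in L^2_\omega$. The same construction, backward in time, gives a solution $v\in C([0,t];L^2_\omega)$ of $-\partial_\tau v+\B^*v=0$ with $v(t)=\widetilde\psi$ and $\tn v<\infty$. We polarize the identity of Lemma \ref{lem:Lions} for the pair $u,v$. The terms containing $\B$ cancel, and we obtain
\begin{equation}\label{eq:rep}
\langle u(t),\widetilde\psi\rangle=\langle u(s),v(s)\rangle+\int_s^t\langle\Sc,v\rangle\dd\tau\qquad(0\le s\le t).
\end{equation}
Taking $s=0$ proves uniqueness, and completes the proof of (1).

Let $\Gamma(t,s)\psi$ be the value at time $t$ of the solution on $(s,\infty)$ with initial value $\psi$ and zero source. The bound on $\Gamma$ comes from (1), and the Chapman--Kolmogorov identities come from uniqueness. By \eqref{eq:rep}, $v(s)=\Gamma(t,s)^*\widetilde\psi$. Thus \eqref{eq:rep} reads
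\[
\langle u(t),\widetilde\psi\rangle=\langle\Gamma(t,0)\psi,\widetilde\psi\rangle+\int_0^t\langle\Sc(\tau),\Gamma(t,\tau)^*\widetilde\psi\rangle\dd\tau,
\]
with an absolutely convergent integral. This is the representation formula. The family $\Gamma$ is weakly continuous in each variable, hence weakly measurable. Taking $\Sc=\eta(t)\varphi(x)$ shows that the formula determines $\Gamma$ almost everywhere. So $\Gamma$ is the unique fundamental solution in the sense of \cite[Section 3]{Ba}. This proves (2).

\subsection{Off-diagonal estimates}
We use the exponential conjugation of Davies \cite{Da}. Let $\chi$ be a bounded real Lipschitz function with $|\nabla\chi|\le\gamma$, and let $u=e^\chi\Gamma(\cdot,s)\psi$. We may test the equation with $e^\chi\varphi$, by mollification. This shows that $\partial_tu+\B u=-\omega^{-1}\dv_x(\omega F)+f$, where
\[
F=u\,\omega^{-1}A\nabla\chi,\qquad f=-\omega^{-1}A(\nabla u-u\nabla\chi)\cdot\nabla\chi-u\,(a-b)\cdot\nabla\chi .
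\]
On an interval $J\subset(s,\infty)$ of length $\tau<\infty$, we have $\tn u_J<\infty$. By \eqref{eq:dom}, the norm of this source on $J$ is at most $C(M)(\gamma\sqrt\tau+\gamma^2\tau)\tn u_J$. If $\gamma^2\tau$ is small in terms of $M,\nu,N_0$, it can be absorbed in the estimate of (1) on $J$. Then $\tn u_J\le2C(\nu)N_0\|u(\inf J)\|_{2,\omega}$. Iterating over consecutive intervals gives
\[
\|e^\chi\Gamma(t,s)e^{-\chi}\|\le C_3\,e^{C_3\gamma^2(t-s)},\qquad C_3=C_3(M,\nu,N_0).
\]
Let $d=\operatorname{dist}(E_1,E_2)$. The choice $\chi=\gamma\min(\operatorname{dist}(\cdot,E_1),d)$ with $\gamma=d/(2C_3(t-s))$ proves (3).

\subsection{Proofs of Theorem \ref{thm:main} and of Theorem \ref{thm:size}(1)}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\kappa$ and $C_2$ from Theorem \ref{thm:chains}, and set $C_*=36C_2/\kappa$, so that $\Lambda=2C_2\Lambda_\kappa$. Theorem \ref{thm:chains} with $V=\Lambda W$ shows that \eqref{eq:S} holds with $N_0\le CN$. Assertions (1)--(3) follow. For the converse, the fundamental solution of $\partial_t-\Delta_\omega-V$ is $U_V$ when $V$ is bounded, and $\U(W\one_{\Omega_k})$ increases to $\U(W)$.
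\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(1)]
We apply Proposition \ref{prop:apriori} with $M=\nu=1$ to $\partial_t-\Delta_\omega-V_k$, where $V_k=W\one_{\Omega_k}$. The solution with initial value $\psi$ at time $s$ is $U_{V_k}(\cdot,s)\psi$. The solution with source $V_k^{1/2}g$ and zero initial value satisfies $V_k^{1/2}u=\sum_{m\ge1}K_{1,V_k}^mg$. Letting $k\to\infty$, we obtain, for every $W\ge0$ and every $\kappa\in(0,1]$,
\begin{equation}\label{eq:back}
\U(W)+\N_1(W)\le C\,\N_\kappa(144\,W/\kappa).
\end{equation}
By Theorem \ref{thm:chains} and \eqref{eq:back}, the finiteness of any one of $\U$, $\Z$, $\N_1$ at $W$ implies the finiteness of the other two at $W/C$. Finally, $\inf\{\lambda>0:\N_1(W/\lambda)<\infty\}$ is the spectral radius of $K_{1,W}=W^{1/2}GW^{1/2}$.
\end{proof}

\section{Lower-order coefficients in Morrey and Lorentz spaces}\label{sec:Morrey}

\subsection{A Fefferman--Phong inequality}
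Fix $p>1$, and allow constants to depend on $p$. In a spatial dyadic system, let $\sigma_Q$ be the $\omega$-average of $\sigma$ on $Q$. Let $\mathbb E_j$ be the conditional expectation on generation $j$, and let $D_Q\sigma=\one_Q(\mathbb E_{j+1}\sigma-\mathbb E_j\sigma)$ for $Q$ of generation $j$.

The next lemma is the dual form of an inequality of Chang--Wilson--Wolff type \cite{CWW}. We include a convexity proof in the manner of \cite{NRTV}.

\begin{lem}\label{lem:CWW}
Let $0\le V\in L^p_{\rm loc}(\R^n,\dd\omega)$ and $\lambda_Q=((V^p)_Q)^{1/p}$. If $\sigma$ is real, bounded, compactly supported and vanishes where $V=0$, then
\[
\sum_Q\frac{\|D_Q\sigma\|_{2,\omega}^2}{\lambda_Q}\le C\int\frac{\sigma^2}V\dd\omega .
\]
\end{lem}

\begin{proof}
By monotone convergence we may assume that $V$ is bounded below. Fix $Q$, and let $\mathsf E$ denote the average over its children $Q'$, with weights $\omega(Q')/\omega(Q)$. Set $y=\lambda_{Q'}/\lambda_Q$ and $\xi=\sigma_Q/\lambda_Q$. Then $\mathsf Ey^p=1$, and $y\le C$ by doubling. On this range $(y-1)^2\le C(y^p-1-p(y-1))$, so $\mathsf E(y-1)^2\le C(1-\mathsf Ey)$. Expanding the square gives
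\[
\delta_Q:=\mathsf E\frac{\sigma_{Q'}^2}{\lambda_{Q'}}-\frac{\sigma_Q^2}{\lambda_Q}=\mathsf E\frac{(\sigma_{Q'}-\xi\lambda_{Q'})^2}{\lambda_{Q'}}+\xi^2\lambda_Q(1-\mathsf Ey).
\]
Since $\sigma_{Q'}-\sigma_Q=(\sigma_{Q'}-\xi\lambda_{Q'})+\xi\lambda_Q(y-1)$, we get $\|D_Q\sigma\|_{2,\omega}^2/\lambda_Q\le C\omega(Q)\delta_Q$. The sum of $\omega(Q)\delta_Q$ over finitely many consecutive generations telescopes. It is at most $\int\sigma^2/V\dd\omega$, because $\sigma_Q^2\le(\sigma^2/V)_Q\,\lambda_Q$.
\end{proof}

For time-independent potentials and $\omega=1$, the following is the Fefferman--Phong inequality \cite{Fe}.

\begin{prop}\label{prop:FP}
We have $\|K_{1,V}\|\le C[V]_p$.
\end{prop}

\begin{proof}
For $\tau>0$ and $i\ge0$, define $j=j(i,\tau)$ by $4^{-j-1}\le9\cdot4^i\tau<4^{-j}$. Two points at distance less than $2^i\sqrt\tau$ lie in a common cube of generation $j$ in one of the systems. By \eqref{eq:G} and doubling, we have, on non-negative functions,
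\[
e^{\tau\Delta_\omega}\le C\sum_{\text{systems}}\sum_{i\ge0}2^{-i}\,\mathbb E_{j(i,\tau)} .
\]
Let $f,g\ge0$ be bounded and supported in a bounded set on which $V$ is bounded. Set $\sigma=V^{1/2}f$ and $\sigma'=V^{1/2}g$, and let $\lambda_Q(t)$ correspond to $V(t)$. Since $\omega$ is doubling with infinite mass, $\mathbb E_j=\sum_{\ell(Q)>2^{-j}}D_Q$ on $L^2_\omega$. For $s<t$ and every $i$, it follows that
\begin{align*}
\langle\mathbb E_{j(i,t-s)}\sigma(s),\sigma'(t)\rangle&\le\sum_{\ell(Q)^2>t-s}\|D_Q\sigma(s)\|_{2,\omega}\|D_Q\sigma'(t)\|_{2,\omega}\\
&\le\sum_{\ell(Q)^2>t-s}\Big(\frac{\|D_Q\sigma(s)\|_{2,\omega}^2}{\lambda_Q(s)}\lambda_Q(t)+\frac{\|D_Q\sigma'(t)\|_{2,\omega}^2}{\lambda_Q(t)}\lambda_Q(s)\Big).
\end{align*}
We integrate over $s<t$. The integral of $\lambda_Q$ over an interval of length $\ell(Q)^2$ is at most $[V]_p$. Lemma \ref{lem:CWW}, applied at each time, gives $\int(K_{1,V}f)g\dd\mu\le C[V]_p(\|f\|^2+\|g\|^2)$.
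\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(2)]
Number the intervals from left to right, and let $K=K_{1,144V}$. The block $\one_{J_i}K\one_{J_j}$ vanishes for $j>i$. By Proposition \ref{prop:FP}, applied to $V\one_{J_i\cup J_j}$, every block has norm at most $\frac12$ if $\delta$ is small enough.

Let $g\ge0$, let $f$ be a partial sum of $\sum_mK^mg$, and set $s_i=\sum_{j\le i}\|\one_{J_j}f\|$. From $f\le g+Kf$ we get $s_i-s_{i-1}\le\|g\|+\frac12s_i$. Hence $s_L\le2^{L+1}\|g\|$, and $\N_1(144V)\le2^{L+1}$. Now \eqref{eq:back} gives $\U(V)\le C2^L$. The bound on $[V]_1$ is part of Theorem \ref{thm:chains}.
\end{proof}

\subsection{Mixed Lebesgue and Lorentz spaces}

\begin{proof}[Proof of Corollary \ref{cor:Lor}]
Note that $\frac1{r^\circ}+\frac n{2q^\circ}=1$ and that $q/2$ is the conjugate exponent of $q^\circ$. We claim that, for some $p>1$,
\begin{equation}\label{eq:Lor}
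[W]_p\le C\sup_I|I|^{-1+1/r^\circ}\int_Iw(t)\dd t .
\end{equation}
This is clear if $q=2$. If $q>2$, Gehring's lemma gives $\omega\in RH_{\gamma'}$ for some $1<\gamma<q^\circ$. Choose $p>1$ with $p\gamma<q^\circ$. By the inequalities of H\"older and Kolmogorov,
\[
\Big(\frac1{\omega(Q)}\int_QW(t)^p\dd\omega\Big)^{1/p}\le C\Big(\frac1{|Q|}\int_QW(t)^{p\gamma}\dd x\Big)^{1/(p\gamma)}\le C|Q|^{-1/q^\circ}w(t).
\]
Since $|Q|^{-1/q^\circ}=|I|^{-1+1/r^\circ}$, this proves \eqref{eq:Lor}.

The supremum in \eqref{eq:Lor} is at most $\|w\|_{L^{r^\circ}}$, and at most $C\|w\|_{L^{r^\circ,\infty}}$ if $r^\circ>1$. So (2) follows from Theorem \ref{thm:size}(2) with $V=\Lambda W$ and $L=1$.

For (1), split $(0,\infty)$ into $L\le1+C\|\Lambda w\|^{r^\circ}_{L^{r^\circ}}$ intervals on each of which $\Lambda w$ has small $L^{r^\circ}$ norm, and apply the same theorem. If $w\in L^{r^\circ,\sigma}$ with $\sigma<\infty$, then $w$ is the sum of an element of $L^{r^\circ}$ and an arbitrarily small element of $L^{r^\circ,\infty}$, so the same splitting works.

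We turn to (3). Let $W=\lambda(1-t)^{-1}$ on $\{0<t<1,\ |x|^2<1-t\}$, and $W=0$ elsewhere. Then $\|W(t)\|_{L^{q^\circ}}=C\lambda(1-t)^{-1/r^\circ}$ for $t<1$, so $w\in L^{r^\circ,\infty}$. Consider the sets
\[
S_i=(1-2\cdot4^{-i},\,1-4^{-i})\times B(0,2^{-i}),\qquad i\ge1 .
\]
On $S_i$ we have $W\ge\lambda4^i/2$. By \eqref{eq:G}, the heat kernel from $S_i$ to $S_{i+1}$ is at least $1/(C\omega(B(0,2^{-i})))$. By doubling, the chains in $S_1\times\dots\times S_m$ have $\bZ$-measure at least $(\lambda/C)^m\omega(B(0,1))$. They all lie in one parabolic cube. For large $\lambda$, we conclude that $\Z(W)=\infty$, and so $\U(W)=\infty$.

Finally, let $R=I\times Q$ with $I\subset(0,\infty)$. By duality,
\[
\sup\Big\{\frac1{\omega(Q)}\int_RV\dd\mu:\ V\ge0,\ \|V\|_{L^{r^\circ}(L^{q^\circ})}\le1\Big\}=\frac{|Q|}{\omega(Q)}\Big(\frac1{|Q|}\int_Q\omega^{q/2}\dd x\Big)^{2/q}.
\]
If $\omega\notin RH_{q/2}$, we can therefore find $V_k\ge0$ of norm at most $1$ with $[V_k]_1\ge4^k$. Then $W=\sum2^{-k}V_k$ lies in $L^{r^\circ}(L^{q^\circ})$ and has $[W]_1=\infty$. By Theorem \ref{thm:size}(2), $\varrho(W)=\infty$.
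\end{proof}

\begin{rem}[Comparison with \cite{Ba}]\label{rem:Ba}
The sources in \cite{Ba} are $S^\beta h$, where $S=(-\Delta_\omega)^{1/2}$, $\beta=2/\rho$, $\rho\in[2,\infty]$ and $h\in L^{\rho'}(L^2_\omega)$. They are sources in our sense. This is clear for $\rho=\infty$. Otherwise, normalize $h$, let $\Pi_t$ be the spectral projection of $S$ on $[0,\|h(t)\|_{2,\omega}^{\rho'/2}]$, and take
\[
f(t)=S^\beta\Pi_th(t),\qquad F(t)=\nabla S^{\beta-2}(1-\Pi_t)h(t).
\]
Both $\|f(t)\|_{2,\omega}$ and $\|F(t)\|^2_{2,\omega}$ are at most $\|h(t)\|_{2,\omega}^{\rho'}$.

The uniqueness class $\dot\Sigma^{r,q}$ of \cite{Ba} is defined as $\Sigma_W$ is, with $\omega^{1/2}u\in L^r(L^q)$ in place of $W^{1/2}u\in L^2(\mu)$. For $W\in L^{r^\circ}(L^{q^\circ})$ it is contained in $\Sigma_W$, by H\"older's inequality. When $\omega\in RH_{q/2}$, our solution lies in $\dot\Sigma^{r,q}$, by the embedding
\[
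\|\omega^{1/2}u\|_{L^r(L^q)}\le C\,\|u\|_{L^\infty(L^2_\omega)}^{1-2/r}\|\nabla u\|^{2/r}
\]
of \cite[Sections 2.4 and 3.2]{Ba}.
\end{rem}

\begin{rem}[The endpoint $q=\infty$]\label{rem:end}
This endpoint occurs only for $n\le2$, and we then set $w(t)=\|W(t)\|_{L^1(\R^n)}$.

If $n=1$, then $r=4$ and $r^\circ=2$, and items (1) and (2) of Corollary \ref{cor:Lor} remain true for $\omega\in A_2\cap RH_\infty$. Indeed, \eqref{eq:G} gives $k_t(x,y)\le C(t\,\omega(x)\omega(y))^{-1/2}$. Hence $W(t)^{1/2}e^{(t-s)\Delta_\omega}W(s)^{1/2}$ has Hilbert--Schmidt norm at most $C(w(t)w(s))^{1/2}(t-s)^{-1/2}$. The H\"older and convolution inequalities in Lorentz spaces \cite{ON} give $\|K_{1,W}\|\le C\|w\|_{L^{2,\infty}}$. This bound replaces Proposition \ref{prop:FP} and \eqref{eq:Lor} in the proofs above.

If $n=2$, then $r=2$, and item (2) fails. Take $\omega=1$ and $W=\one_{B(0,1)}(x)$. The operator $-\Delta-\lambda W$ has a negative eigenvalue for every $\lambda>0$, so $\varrho(W)=\infty$. Since $[W]_1<\infty$, this example also shows that $p=1$ is not allowed in the first assertion of Theorem \ref{thm:size}(2).
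\end{rem}

\end{document}
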